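\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Cech}{\check{C}}
\newcommand{\hfkhat}{\widehat{HFK}}

\title{Full invariance of the knot Floer cube of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove algebraically that the cube of resolutions for knot Floer homology is a knot invariant. We extend the cube from closed braids to arbitrary diagrams and show that it is chain homotopy equivalent to the base change of a single complex over $\Z[u]$ that depends only on the knot. Stabilizations, non-braid-like moves and changes of basepoint are all allowed, and no twisting of the ground ring is needed. For Gilmore's complex, invariance holds over a ring exactly when every $1-t^j$ is a unit. We also settle a conjecture of Beliakova, Putyra, Robert and Wagner on the deformation of $\mathfrak{gl}_0$ homology: it holds away from roots of unity and fails at every root of unity whose square is not $1$. The main tool is a description of the non-local relations in terms of the cone of flows on the diagram.
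\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OS} showed that knot Floer homology can be computed from a cube of resolutions, much like the HOMFLY-PT homology of Khovanov and Rozansky \cite{KR}. The input is a closed braid with a basepoint. Each resolution is assigned a polynomial ring modulo local and non-local relations, which depend on a parameter $t$. Although the complex is elementary, its homology was shown to be invariant by counting holomorphic disks, after passing to Laurent series in $t$. Other models of knot Floer homology have combinatorial invariance proofs \cite{MOST,OSb}, but these do not apply to the cube.

Gilmore \cite{Gil} began the algebraic study of its invariance. Her complex $C(D)$ is defined over $\Z[t^{\pm1}]$. She proved that it is unchanged, up to homotopy and substitutions $t\mapsto t^i$, by braid-like Reidemeister moves II and III and by conjugation, all away from the basepoint. Stabilization and movement of the basepoint were left open. She later recast the powers of $t$ as framings and asked which framings give knot invariants \cite{Gil2}.

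Beliakova, Putyra, Robert and Wagner \cite{BPRW} extended the holomorphic argument to coefficients in $\Z((t))$. They also interpreted the cube through Soergel bimodules, and removed its torsion to obtain a complex $qAG$ that can be specialized at any value of the parameter. At the value $1$ it gives the $\mathfrak{gl}_0$ homology of Robert and Wagner \cite{RW}. They conjectured that in characteristic zero every specialization gives a knot invariant \cite[Conjecture~1]{BPRW}. Untwisted cubes were studied by Manolescu \cite{Man} and Dowlin \cite{Dow}; there knot Floer homology is the limit of a spectral sequence whose higher differentials count disks.

This paper completes the algebraic proof of invariance. To any knot diagram $D$, with edges weighted by units $\bt=(t_e)$ of a ring $k$, we assign a cube of resolutions $C(D,\bt)$. For closed braids it specializes to the complexes above. We also write down a complex $U(D)$ over $\Z[u]$ that involves no weights. Both are defined in Section~\ref{sec:def}, as is the \emph{nonresonance} condition on $\bt$.

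\begin{theorem}\label{thm:main}
To each oriented knot $K$ is associated a finite complex $U(K)$ of finitely generated free graded $\Z[u]$-modules, well defined up to homotopy equivalence, with the following properties. Let $D$ be any diagram of $K$, with any marked edge.
\begin{enumerate}
\item $U(D)$ is quasi-isomorphic to $U(K)$.
\item For every nonresonant weighting $\bt$ over a ring $k$, the complex $C(D,\bt)$ is chain homotopy equivalent to $U(K)\otimes k$ as a complex of graded $k[u]$-modules.
\end{enumerate}
\end{theorem}

In particular, the homotopy type of $C(D,\bt)$ is preserved by all Reidemeister moves and is independent of the basepoint and of the nonresonant weights. For Gilmore's complex, the hypothesis on the ring cannot be weakened. (We shift her homological grading down by the number of negative crossings.)

\begin{theorem}\label{thm:sharp}
Let $k$ be a $\Z[t^{\pm1}]$-algebra. The chain homotopy type of $C(D)\otimes k$ depends only on the knot if and only if $1-t^j$ is a unit in $k$ for all $j\ge1$.
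\end{theorem}

We can also decide the conjecture of \cite{BPRW}. Write $\mathsf q$ for the parameter of that paper, and put $q=\mathsf q^{-2}$ and $[\ell]=1+q+\dots+q^{\ell-1}$.

\begin{theorem}\label{thm:qag}
Let $k$ be a field and $\mathsf q\in k^\times$.
\begin{enumerate}
\item If $q$ is not a root of unity, the homology of $qAG\otimes k$ is a knot invariant.
\item If $[\ell]=0$ in $k$ for some $\ell\ge2$, it is not. The closures of $\sigma_1$ and of $\sigma_\ell^{3}\,\sigma_{\ell-1}\cdots\sigma_1\,\sigma_\ell^{-2}$ are both unknots, and their homologies have dimensions $1$ and $5$.
\end{enumerate}
\end{theorem}

The only case not covered is $q=1$ in characteristic zero, where invariance is known by \cite{RW} and \cite[Proposition~A]{BPRW1}.

The proof starts from the observation that the non-local relations present a toric ring, attached to the cone of nonnegative flows on the resolution. After this cone is subdivided, the linear relation at a crossing factors into two binomials. One of them describes the smoothing and contains the weights. It cancels in the mapping cone, and what remains is $U(D)$, which is visibly insensitive to kinks and basepoints. The subdivision is handled with the usual \v{C}ech complex of toric geometry \cite[Chapter~9]{CLS}, but we use no algebraic geometry beyond Hochster's theorem \cite{Hoc}. For braid-like moves we use Rouquier's complexes, in the spirit of \cite{Gil,BPRW}. To leave the braid setting we shift the lattice of exponents by half the rotation number.

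We treat only knots, and we do not discuss naturality of the equivalences. The identification of our invariant with knot Floer homology still rests on \cite{OS,Gil,BPRW}, but none of the three theorems depends on it.

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:nonlocal} relates them to the non-local relations, and Section~\ref{sec:untwist} removes the weights. Sections~\ref{sec:r1}--\ref{sec:r2} treat the Reidemeister moves and prove Theorem~\ref{thm:main}. Section~\ref{sec:roots} proves Theorems~\ref{thm:sharp} and~\ref{thm:qag}, and Section~\ref{sec:hfk} makes the comparison with knot Floer homology.

\section{Definitions: Cube of Resolutions for an Arbitrary Diagram}\label{sec:def}

All rings are commutative. Let $D$ be an oriented knot diagram with $n$ crossings, edge set $E$, and a marked edge $e_0$. Turn a crossing $v$ so that both strands point upwards, and call its edges $a$ (upper left), $b$ (upper right), $c$ (lower left) and $d$ (lower right). The strands run from $c$ to $b$ and from $d$ to $a$. For a set $I$ of crossings, the \emph{resolution} $D_I$ is the directed graph obtained by smoothing the crossings in $I$ and making the others $4$-valent vertices. Each arc of a smoothing carries a bivalent vertex, so $D_I$ has edge set $E$.

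\subsection{Flows}
A \emph{flow} is a vector $z\in\R^E$ with $z_a+z_b=z_c+z_d$ at every crossing. Let $\Sigma$ be the cone of nonnegative flows. The lattice
\[M=\Z^E/\langle a+b-c-d\rangle=H^1(D;\Z)\]
has rank $n+1$, and we regard elements of $M\otimes\R$ as linear functions of flows. Let $\kappa$ be the flow equal to $1$ on every edge, and put $\deg m=m(\kappa)$. At each crossing define
\[\alpha_v=a-c=d-b,\qquad g_v=\max(-\alpha_v,0).\]
The cone of nonnegative flows on $D_I$ is $\Sigma_I=\{z\in\Sigma:\alpha_v(z)=0\text{ for }v\in I\}$. We will often use the fact that a nonnegative (integer) flow on a directed graph is a nonnegative (integer) combination of simple directed cycles.

A \emph{curve} is a closed directed path in $D$ that repeats no edge and does not cross itself. Simple cycles of any $D_I$ are curves. Draw $D$ with all crossings pointing upwards and let $\rho\in M$ record the rotation numbers of the edges. Put $\MM=\frac12\rho+M$. Curves have rotation number $\pm1$ and span the group of integer flows, so
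\begin{equation}\label{eq:coset}
\MM=\{m\in M\otimes\R:\ m(z)\in\tfrac12+\Z\text{ for every curve }z\}.
\end{equation}
Thus $\MM$ depends only on the diagram on $S^2$.

Let $k[\MM]$ be the free $k$-module on symbols $\chi^m$, $m\in\MM$. It is a module over the group ring $k[M]$. For a cone $\tau\subset\Sigma$ and a function $\psi$ on $\Sigma$, set
\[\cO_\tau(\psi)=\operatorname{span}\{\chi^m: m\in\MM,\ m\ge\psi\text{ on }\tau\},\qquad \cO_\tau=\cO_\tau(0).\]

\subsection{Module associated to a resolution}
A \emph{weighting} over $k$ is a family of units $\bt=(t_e)_{e\in E}$ with product $1$. For an integer flow $z$, write $\bt^z=\prod t_e^{z_e}$.

\begin{definition}
A weighting is \emph{nonresonant} if $1-\bt^z$ is a unit for every flow $z\ne0,\kappa$ with entries in $\{0,1\}$.
\end{definition}

One of $z$ and $\kappa-z$ avoids $e_0$. So if all $1-t^j$ are units and $t_e$ is a positive power of $t$ for every $e\neq e_0$, then $\bt$ is nonresonant.

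Traveling once along the knot, we find unique units $\gamma_e$ with $\gamma_{e_0}=1$ and with $t_a\gamma_a=\gamma_d$ and $t_b\gamma_b=\gamma_c$ at each crossing. Put $x_e=\gamma_e\chi^e$ and $u=x_{e_0}$. Then $t_at_bx_ax_b=x_cx_d$ in $k[M]$. Define
\[\lambda_v=t_ax_ax_c^{-1}-1,\qquad \pi_v=x_c-t_bx_b,\qquad L_v=t_ax_a+t_bx_b-x_c-x_d.\]
Note that $\lambda_v+1$ is a unit of $k$ times $\chi^{\alpha_v}$, and that
\begin{equation}\label{eq:factor}
L_v=\lambda_v\pi_v,\qquad \pi_v=\gamma_c(\chi^c-\chi^b).
\end{equation}
The module associated to $D_I$ is
\[\cA_I=\cO_{\Sigma_I}\big/\big(\lambda_v\ (v\in I),\ L_v\ (v\notin I)\big)\cO_{\Sigma_I}.\]
We call $\bt$ \emph{regular} if, for every $I$, the Koszul complex of these $n$ elements on $\cO_{\Sigma_I}$ has homology only in degree zero.

\subsection{Differential and gradings}
\begin{lemma}\label{lem:edge}
Let $v\notin I$, $S=\cO_{\Sigma_I}$ and $S'=\cO_{\Sigma_{I\cup v}}$. Then $S'=S+\lambda_vS'$ and $S\cap\lambda_vS'\subset\lambda_vS$.
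\end{lemma}

\begin{proof}
Let $\chi^m\in S'$. On simple cycles of $D_I$, the form $\alpha_v$ takes values in $\{0,\pm1\}$. If $\alpha_v(z)=0$, then $m(z)\geq0$. If $\alpha_v(z_\pm)=\pm1$, then $z_++z_-$ is a nonempty sum of simple cycles of $D_{I\cup v}$. By \eqref{eq:coset}, $m(z_+)+m(z_-)$ is a positive integer. Take $j=\frac12-\min m(z_+)$, or a sufficiently negative integer $j$ if there is no cycle $z_+$. Then $m+j\alpha_v\ge0$ on $\Sigma_I$. Modulo $\lambda_vS'$, the monomial $\chi^m$ is a unit multiple of $\chi^{m+j\alpha_v}\in S$.

For the second claim we may assume that $\alpha_v\ne0$, and consider $f\in S'$ supported on one line $m+\Z\alpha_v$. The exponents of $f$ lie between the extreme exponents of $\lambda_vf$. So $\lambda_vf\in S$ implies $f\in S$.
\end{proof}

By the first claim, every $\cA_I$ is a quotient of $\cO_\Sigma$. If $v$ is positive, define $\cA_I\to\cA_{I\cup v}$ by $[f]\mapsto[f]$. If $v$ is negative, define $\cA_{I\cup v}\to\cA_I$ by $[f]\mapsto[\pi_vf]$ for $f\in S$. Both maps are well defined by Lemma~\ref{lem:edge} and \eqref{eq:factor}, and they form a commutative cube. Its total complex, with the usual signs, is $C(D,\bt)$.

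Let $I_\pm$ be the sets of positive and negative crossings in $I$. We place $\cA_I$ in homological degree $|I_+|-|I_-|$, and give $\chi^m\in\cA_I$ the Alexander grading $\frac{n+1}2-\deg m-|I_-|$.

\subsection{The untwisted complex}
A \emph{formal complex} is a finite complex whose terms are sums of symbols $\cO(\psi)$, with $\psi$ a piecewise linear function on $\Sigma$, and whose maps are matrices over $k[M]$. An entry from $\cO(\psi)$ to $\cO(\psi')$ may involve only monomials $\chi^\nu$ with $\psi+\nu\ge\psi'$ on $\Sigma$. Tensor products are formed by the rule $\cO(\psi)\otimes\cO(\psi')=\cO(\psi+\psi')$. Replacing each $\cO(\psi)$ in a formal complex $P$ by $\cO_\tau(\psi)$ gives a complex of modules $P_\tau$.

Let $\cH=(\eta_1,\dots,\eta_p)$ be a list of elements of $M$. For $\epsilon\in\{+,-,0\}^p$, let $\tau_\epsilon$ be the part of $\tau$ on which $\eta_j\ge0$, $\eta_j\le0$ or $\eta_j=0$, according to $\epsilon_j$. The \emph{\v{C}ech complex} is
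\[\Cech_\cH(\tau;P)=\bigoplus_\epsilon P_{\tau_\epsilon}.\]
Its differential combines that of $P$ with the inclusions that change one entry of $\epsilon$ to $0$. The latter are signed as in the $p$-th tensor power of the complex $\langle e_+,e_-\rangle\to\langle e_\circ\rangle$, $e_\pm\mapsto\pm e_\circ$, which lies in degrees $0$ and $1$. This construction is an additive functor of $P$, so it preserves homotopy equivalences.

Since $b,c\ge g_v$ on $\Sigma$, each crossing has a formal complex in degrees $-1$ and $0$:
\[P_v=\big[\cO(0)\xrightarrow{\chi^c-\chi^b}\cO(g_v)\big]\ \text{ if $v$ is positive},\qquad
P_v=\big[\cO(-g_v)\xrightarrow{\chi^c-\chi^b}\cO(0)\big]\ \text{ if $v$ is negative}.\]

\begin{definition}
The \emph{untwisted complex} is $U(D)=\Cech_{(\alpha_v)_v}\big(\Sigma;\bigotimes_vP_v\big)$, taken over $\Z$, with $u$ acting as $\chi^{e_0}$. A monomial $\chi^m$ in a term of $\bigotimes_v P_v$ of degree $-j$ has Alexander grading $\frac{n+1}2-\deg m-j$.
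\end{definition}

\begin{obs}\label{obs:strand}
We have $\chi^d-\chi^a=-\chi^{\alpha_v}(\chi^c-\chi^b)$ and $\max(d-b,0)=g_v+\alpha_v$. So $P_v$ can be built, up to isomorphism, from either strand. If the strand enters along $i$ and leaves along $o$, and $o'$ is the other outgoing edge, the map is $\chi^i-\chi^o$ and the function is $\max(i-o',0)$.
\end{obs}

\section{Non-local Relations}\label{sec:nonlocal}

Fix $I$. Let $W_0,\dots,W_r$ be the components of $D_I$ and let $h_j$ be the product of the weights on $W_j$. Put $k_I=k/(h_1-1,\dots,h_r-1)$. The lattice $M_I=H^1(D_I;\Z)=M/\langle\alpha_v:v\in I\rangle$ has rank $n-|I|+r+1$. Let $\MM_I$ be the image of $\MM$, and write $\Sigma_I^\vee$ for the set of linear functions that are nonnegative on $\Sigma_I$. Define
\[S_I=\cO_{\Sigma_I}/(\lambda_v:v\in I),\qquad R_I=k[M\cap\Sigma_I^\vee]/(\lambda_v:v\in I).\]

\begin{lemma}\label{lem:lambda}
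The Koszul homology of $(\lambda_v)_{v\in I}$ on $\cO_{\Sigma_I}$ is a direct sum of copies of the Koszul homology of $(h_1-1,\dots,h_r-1)$ on $k$. Moreover $S_I\cong k_I[\MM_I\cap\Sigma_I^\vee]$ and $R_I\cong k_I[M_I\cap\Sigma_I^\vee]$.
\end{lemma}

\begin{proof}
Up to homotopy, $D$ is $D_I$ with an arc attached at each $v\in I$. The cohomology sequence of this pair is
\[0\to\Z^r\to\Z^I\xrightarrow{v\mapsto\alpha_v}M\to M_I\to0.\]
Let $G\subset M$ be the image of $\Z^I$, and choose a splitting $M=G\oplus M_I$. Then $\cO_{\Sigma_I}$ is free over $k[G]$, with basis $\MM_I\cap\Sigma_I^\vee$. Let $v\in\Z^I$ act on $k[G]$ by $\xi_v=\lambda_v+1$. The Koszul complex of the $\lambda_v$ on $k[G]$ computes the group homology $H_*(\Z^I;k[G])=H_*(\Z^r;k)$.

It remains to see how $\Z^r$ acts on $k$. Regroup $h_j=\prod_{e\in W_j}t_ex_e/x_e$ by the vertices of $W_j$. A $4$-valent vertex contributes $1$. The left arc of a smoothing contributes $\xi_v$, and the right arc contributes $\xi_v^{-1}$. So the basis element of $\Z^r$ given by $W_j$ acts by $h_j^{\pm1}$.
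\end{proof}

For a set $V$ of vertices of $D_I$, let $t_V$ be the product of the weights of the edges that start in $V$. Let $w_{\rm out}$ and $w_{\rm in}$ be the products of the $x_e$ over the edges leaving and entering $V$. The \emph{non-local relation} of $V$ is $t_Vw_{\rm out}-w_{\rm in}$. The next statement is an instance of the familiar presentation of a toric ring by binomials \cite[Chapter~4]{Stu}.

\begin{prop}\label{prop:present}
The ring $R_I$ is the polynomial ring $k[x_e:e\in E]$ modulo the non-local relations.
\end{prop}

\begin{proof}
The relations hold in $k_I[M_I]\supset R_I$: multiply the relations at the vertices of $V$ and cancel the internal edges. Both rings are graded by $M_I$, which is $\Z^E$ modulo coboundaries. A cochain that is nonnegative on all directed cycles becomes nonnegative after adding the coboundary of a shortest-path distance function. So the map to $R_I$ is onto.

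Suppose that $\nu$ and $\nu+\delta\varphi$ are both nonnegative. On each edge, $\nu_j=\nu+\delta\min(\varphi,j)$ lies between them, so it is nonnegative for every $j\in\Z$. The $\nu_j$ run from $\nu$ to $\nu+\delta\varphi$, and $\nu_{j+1}-\nu_j$ is the coboundary of the indicator function of $\{\varphi>j\}$. The non-local relation of this set makes $x^{\nu_{j+1}}$ a unit multiple of $x^{\nu_j}$. Each graded piece of the quotient ring is therefore cyclic. It is a $k_I$-module, by the relations of the components, and it maps onto a free $k_I$-module of rank one. So the map is an isomorphism.
\end{proof}

\begin{obs}\label{obs:gilmore}
Let $D$ be a closed braid on $N$ strands, and let $\omega\in M$ be the sum of its $N$ closure edges. Every curve has $\omega(z)=1$. Hence $\MM=\frac12\omega+M$ and $S_I=\chi^{\omega/2}R_I$, so that $\cA_I\cong R_I/(L_v:v\notin I)$.

The layered diagrams of \cite{Gil} have additional bivalent vertices. Subdividing edges does not affect Proposition~\ref{prop:present}, provided that weights multiply. Regard the basepoint as one more bivalent vertex. Give every edge weight $t$, except the edge leaving the basepoint, whose weight is determined by $\prod t_e=1$. A set of vertices and its complement have the same relation up to a unit, so we only need sets that omit the basepoint. Their relations are those of \cite[Definition~3.3]{Gil}, and they imply her quadratic and bivalent relations. The edge maps agree up to sign, the Alexander gradings agree, and her $x_0$ is a unit multiple of $u$. Thus $C(D)\otimes k=C(D,\bt)$ for this weighting. It is nonresonant if all $1-t^j$ are units.
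\end{obs}

For a closed braid we will also use the \emph{universal weighting}. It is defined over
\[k_N=\Z[q_1^{\pm1},\dots,q_N^{\pm1}]/(q_1\cdots q_N-1),\]
with weight $q_i$ on the $i$-th closure edge and weight $1$ elsewhere.

\begin{prop}\label{prop:regular}
\leavevmode
\begin{enumerate}
\item A nonresonant weighting is regular, and each $\cA_I$ is a finitely generated projective $k[u]$-module.
\item The universal weighting is regular, and each $x_e$ acts injectively on each $\cA_I$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $k_I$ is a field or a Laurent polynomial ring over $\Z$. The normal semigroup ring $k_I[\frac12M_I\cap\Sigma_I^\vee]$ is Cohen--Macaulay by Hochster's theorem \cite{Hoc}. It is finite over the domain $R_I$ and contains $S_I$ as a direct summand. (This is the standard argument for conic modules \cite{BG}.) So $S_I$ is a maximal Cohen--Macaulay $R_I$-module, of dimension $\dim k_I+n-|I|+r+1$. A sequence whose zero set has codimension equal to its length therefore has no higher Koszul homology on $S_I$.

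Next consider a field-valued point of $\operatorname{Spec}R_I$ at which all $L_v$, $v\notin I$, vanish. At each $4$-valent vertex, $\{t_ax_a,t_bx_b\}=\{x_c,x_d\}$ as multisets. So $E$ can be partitioned into closed paths $z_0,\dots,z_p$ such that $t_{e'}x_{e'}=x_e$ whenever $e'$ follows $e$. On each $z_i$, either all the variables vanish, or none does and $\bt^{z_i}=1$.

(1) If $r>0$, then $h_1-1$ is a unit and the Koszul complex is acyclic by Lemma~\ref{lem:lambda}. Let $r=0$. Then the $\lambda_v$ have no higher Koszul homology, and $S_I$ is a free $k$-module of finite rank in each degree. Reduce modulo a maximal ideal of $k$. If some variable is nonzero at a point as above, nonresonance forces $p=0$, and then $u\ne0$. So the $n-|I|+1$ elements $L_v,u$ form a homogeneous system of parameters, and hence a regular sequence on the reduction of $S_I$.

A finite complex of finite free $k$-modules that has homology only in degree zero modulo every maximal ideal is a resolution of a projective module. Apply this in each degree to the Koszul complexes of $(L_v)$ and of $(L_v,u)$ on $S_I$. We find that $\bt$ is regular, that $u$ is injective on $\cA_I$, and that $\cA_I/u\cA_I$ is projective over $k$. The last module is finitely generated, since its reductions are finite dimensional and all have the same Hilbert series. As degrees are bounded below, $\cA_I\cong(\cA_I/u\cA_I)\otimes_kk[u]$.

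(2) Every closed path contains a closure edge. So $h_1,\dots,h_r$ are part of a system of coordinates on the torus $\operatorname{Spec}k_N$, which has dimension $N$. The $\lambda_v$ have no higher Koszul homology, and $\dim R_I=N+1+n-|I|$. In the same way, any $j$ of the equations $\bt^{z_i}=1$ define a subtorus of codimension $\min(j,p)$. The locus on which exactly $j$ of the paths carry nonzero variables therefore has dimension at most $N-\min(j,p)+j$. This is at most $N+1$, and at most $N$ unless all variables are nonzero. So both $(L_v)$ and $(L_v,x_e)$ cut out sets of the expected codimension, which proves the two claims.
\end{proof}

\section{Removing the weights}\label{sec:untwist}

We need two lemmas about \v{C}ech complexes. They hold for any lattice, any coset of it, and any rational polyhedral cone $\tau$.

\begin{lemma}\label{lem:refine}
Suppose that $\{z\in\tau_\epsilon:m(z)<\psi(z)\}$ is connected or empty for every $\epsilon$, every $m\in\MM$, and every $\cO(\psi)$ in $P$. Then for any $\eta\in M$, the map $f\mapsto f\otimes(e_++e_-)$ is a quasi-isomorphism $\Cech_\cH(\tau;P)\to\Cech_{\cH,\eta}(\tau;P)$. The hypothesis holds if each $\psi$ is linear on each $\tau_\epsilon$.
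\end{lemma}

\begin{proof}
After filtering, it suffices to treat one $\epsilon$, one $\psi$ and one $m$. If the set is empty, the map is $k\to[k^2\to k]$, a quasi-isomorphism. Otherwise the source is zero. If the set meets $\{\eta=0\}$, so is the target. If not, it lies on one side of that hyperplane, and the target is $k\xrightarrow{\pm1}k$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\eta$ belong to $\cH$, let $\xi\in k^\times$, and let $\psi$ be linear on each $\tau_\epsilon$. Put
\[P=\big[\cO(\psi+\max(-\eta,0))\xrightarrow{\xi\chi^\eta-1}\cO(\psi)\big].\]
Then the inclusion $\Cech_\cH(\tau;P)\to\Cech_\cH(\tau\cap\{\eta=0\};P)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix $\epsilon$. If $\eta\ge0$ on $\tau_\epsilon$, then $P_{\tau_\epsilon}$ is the endomorphism $\xi\chi^\eta-1$ of $\cO_{\tau_\epsilon}(\psi)$. Passing to the face $\{\eta=0\}$ is localization at $\chi^\eta$, which already acts invertibly on the kernel and cokernel. If $\eta\le0$, multiply the source by $\chi^\eta$. The map becomes $\xi-\chi^{-\eta}$, and the same argument applies.
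\end{proof}

\begin{prop}\label{prop:untwist}
If $\bt$ is regular, then $C(D,\bt)\cong U(D)\otimes k$ in the derived category of graded $k[u]$-modules.
\end{prop}

\begin{proof}
By \eqref{eq:factor}, there are maps of formal complexes in degrees $-1$ and $0$
\begin{align*}
\big[\cO(0)\xrightarrow{L_v}\cO(0)\big]&\xrightarrow{(\pi_v,\,1)}\big[\cO(g_v)\xrightarrow{\lambda_v}\cO(0)\big]&&\text{for $v$ positive},\\
\big[\cO(0)\xrightarrow{\lambda_v}\cO(-g_v)\big]&\xrightarrow{(1,\,\pi_v)}\big[\cO(0)\xrightarrow{L_v}\cO(0)\big]&&\text{for $v$ negative}.
\end{align*}
Let $\widetilde P_v$ be the total complex of this map, with the $L_v$ bracket unshifted. Lower the Alexander grading by one on the source of $L_v$ and, for negative $v$, on both terms of the $\lambda_v$ bracket. Cancelling the identity component leaves $\pi_v$, a unit multiple of $\chi^c-\chi^b$. So $\widetilde P_v\simeq P_v\otimes k$, and $\Cech(\Sigma;\bigotimes\widetilde P_v)\simeq U(D)\otimes k$.

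On the other hand, $\Cech(\Sigma;\bigotimes\widetilde P_v)$ is the total complex of a commutative cube of complexes $K_I$. Here $K_I$ uses the $\lambda_v$ bracket for $v\in I$ and the $L_v$ bracket for $v\notin I$. Applying Lemma~\ref{lem:restrict} once for each $v\in I$, we may replace $\Sigma$ by $\Sigma_I$ in $K_I$. All the functions $\psi$ that occur in $K_I$ vanish on $\Sigma_I$. By Lemma~\ref{lem:refine}, $K_I$ is then quasi-isomorphic to the Koszul complex in the definition of regularity. Thus its homology is $\cA_I$, in degree zero.

An element $f\in\cO_\Sigma$ gives a cycle $f\otimes(e_++e_-)^{\otimes n}$ in $K_I$ that represents $[f]\in\cA_I$. The edge maps send it to the cycle given by $f$ or by $\pi_vf$. Since these classes exhaust $\cA_I$, the induced cube of homology groups is the one defining $C(D,\bt)$. The natural quasi-isomorphisms $K_I\leftarrow\tau_{\le0}K_I\to H^0(K_I)$, where $\tau_{\le0}$ denotes truncation, complete the proof.
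\end{proof}

\section{Basepoints and Reidemeister Move I}\label{sec:r1}

From here to the end of Section~\ref{sec:r2}, $U(D)\simeq U(D')$ means isomorphism in the derived category of graded $\Z[u]$-modules.

\begin{lemma}\label{lem:base}
Up to $\simeq$, the complex $U(D)$ does not depend on the marked edge.
\end{lemma}

\begin{proof}
The inclusion of the degree $0$ term of $P_v$ in its degree $-1$ term is a null-homotopy of $\chi^c-\chi^b$. By Observation~\ref{obs:strand}, $\chi^d-\chi^a$ is null-homotopic too. Following the knot, we see that all the $\chi^e$ act homotopically on $U(D)$. With $u$ acting as $\chi^e$, the complex $U(D)$ is quasi-isomorphic to the cone of $u-\chi^e$ on $U(D)\otimes_\Z\Z[u]$. Homotopic maps have isomorphic cones.
\end{proof}

We may therefore always keep the marked edge away from a move.

\begin{prop}\label{prop:r1}
If $D'$ is obtained from $D$ by removing a kink, then $U(D)\simeq U(D')$.
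\end{prop}

\begin{proof}
Let $v$ be the crossing of the kink, $l$ its loop, and $e$ its other incoming edge. Then $M=M'\oplus\Z l$ and $\Sigma=\Sigma'\times\R_{\ge0}$. The loop is a curve, so $\MM=\MM'+(\frac12+\Z)l$. Also $\alpha_v=0$. Hence $g_v=0$, and Lemma~\ref{lem:refine} removes $\alpha_v$ from the list. Each module in the \v{C}ech complex is now $\chi^{l/2}\Z[\chi^l]$ tensored with the corresponding module for $D'$. For either sign of the crossing, $P_v$ is multiplication by $\pm(\chi^l-\chi^e)$. This is injective, and its cokernel is the module for $D'$. Both $\frac{n+1}{2}$ and $\deg m$ drop by $\frac12$, so the Alexander grading is preserved.
\end{proof}

\section{Braid-like Reidemeister Moves II and III}\label{sec:braid}

Let $R=\Z[x_1,\dots,x_N]$. In an $R$-bimodule, write $x_i$ and $y_i$ for the two actions, at the bottom and top of a braid. Let $B_i=R\otimes_{R^{s_i}}R$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. Rouquier assigns to $\sigma_i$ the multiplication map $[B_i\to R]$, to $\sigma_i^{-1}$ the complex $[R\to B_i]$ with $1\mapsto y_i-x_{i+1}$, and to a braid word the tensor product. The gradings are normalized as in our cube. Words representing the same braid have homotopy equivalent complexes of graded bimodules \cite{Rou}, and this holds over $\Z$ \cite{EK,Kra}.

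The term $B_I$ of this complex is the polynomial ring on the edges of the unclosed resolution, modulo the linear and quadratic local relations with all weights equal to $1$. The product of the variables is the same at every height. In particular $x_1\cdots x_N=y_1\cdots y_N$ on $B_I$.

For any graded bimodule $B$ with this property, let $q_i$ act on $B[(x_1\cdots x_N)^{-1}]$ as $y_i/x_i$. Let $F(B)$ be the $k_N$-submodule generated by the image of $B$. Then $F$ is an additive functor to graded $k_N[x_N]$-modules. The next lemma is a relative of Gilmore's description of the non-local ideal as an ideal quotient \cite{Gil2}.

\begin{lemma}\label{lem:F}
For the universal weighting, with the $N$-th closure edge marked, $C(D,\bt)$ is the result of applying $F$ to Rouquier's complex.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:gilmore}, $\cA_I$ is a $k_N$-algebra generated by the $x_e$. By Proposition~\ref{prop:regular}(2), it embeds in its localization at the $x_e$. There the non-local relations follow from the local ones. So the localization is generated by the $x_e^{\pm1}$ and $q_i^{\pm1}$, subject to the local relations of the unclosed resolution and $y_i=q_ix_i$. Eliminating the $q_i$ identifies it with $B_I[(x_1\cdots x_N)^{-1}]$, and identifies $\cA_I$ with $F(B_I)$. The edge maps agree up to sign.
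\end{proof}

\begin{prop}\label{prop:braid}
If $D$ and $D'$ are the closures of two words for the same braid, then $U(D)\simeq U(D')$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:F}, their cubes for the universal weighting are homotopy equivalent. By Propositions~\ref{prop:regular}(2) and~\ref{prop:untwist}, $U(D)\otimes k_N\cong U(D')\otimes k_N$ in the derived category of graded $k_N[u]$-modules. Take the derived tensor product along $k_N[u]\to\Z[u]$, $q_i\mapsto1$.
\end{proof}

\section{Non-braid-like Reidemeister Move II}\label{sec:r2}

\begin{prop}\label{prop:r2}
If $D'$ is obtained from $D$ by a Reidemeister II move on oppositely oriented strands, then $U(D)\simeq U(D')$.
\end{prop}

Let $v$ and $v'$ be the two crossings. One strand runs along edges $i_1,e_1,o_2$, passing through $v$ and then $v'$. The other runs along $i_2,e_2,o_1$, passing through $v'$ and then $v$. Collapse the bigon $e_1\cup e_2$ to a single vertex $*$, and let $M^*$ and $\Sigma^*$ be the lattice and flow cone of the resulting plane graph. Put
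\[\alpha=i_1-o_1,\qquad\beta=i_1-o_2,\qquad g=\max(\alpha,0),\qquad g'=\min(i_1,o_2).\]
Then $M=M^*\oplus\Z e_1$ and $e_2=e_1-\alpha$. So $\Sigma$ consists of the pairs $(z,e_1)$ with $z\in\Sigma^*$ and $e_1\ge g(z)$. The bigon is a curve, so $\MM=\MM^*+(\frac12+\Z)e_1$ for a coset $\MM^*$ of $M^*$.

Let $\cH$ list the forms of the other crossings, and let $Q$ be the tensor product of their formal complexes. Both are defined over $M^*$. Since $g\le g'$ on $\Sigma^*$, there is a formal complex
\[T_\theta=\big[\cO(-\theta/2)\xrightarrow{\chi^{i_1}-\chi^{o_2}}\cO(\theta/2)\big]\]
for both $\theta=g$ and $\theta=g'$. We compare $U(D)$ with $T_g$ and $U(D')$ with $T_{g'}$, and then compare the two.

\begin{lemma}\label{lem:r2a}
There are quasi-isomorphisms $U(D)\simeq\Cech_{\cH,\alpha}(\Sigma^*;T_g\otimes Q)$ and $U(D')\simeq\Cech_{\cH,\beta}(\Sigma^*;T_{g'}\otimes Q)$.
\end{lemma}

\begin{proof}
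Both $\alpha_v$ and $\alpha_{v'}$ equal $\pm\alpha$, and Lemma~\ref{lem:refine} removes one of them from the list. Build $P_v$ and $P_{v'}$ from the first strand, as in Observation~\ref{obs:strand}. The crossings have opposite signs, so $P_v\otimes P_{v'}$ is the Koszul complex
\[\cO(-g)\to\cO(0)^{\oplus2}\to\cO(g)\]
on $\chi^{i_1}-\chi^{e_1}$ and $\chi^{e_1}-\chi^{o_2}$. If $\tau\subset\Sigma$ is the preimage of a cone $\tau^*\subset\Sigma^*$, and $\psi$ is a function on $\Sigma^*$, then
\[\cO_\tau(\psi)=\bigoplus_{j=1/2,\,3/2,\dots}\chi^{je_1}\,\cO_{\tau^*}(\psi-jg).\]
Multiplication by $\chi^{e_1}$ carries the $j$-th summand of $\cO_\tau(\psi-g)$ isomorphically to the $(j+1)$-st summand of $\cO_\tau(\psi)$. So $\chi^{i_1}-\chi^{e_1}:\cO_\tau(\psi-g)\to\cO_\tau(\psi)$ is injective. Its cokernel is the first summand $\cO_{\tau^*}(\psi-g/2)$, with $\chi^{e_1}$ acting as $\chi^{i_1}$. What remains of the Koszul complex is $T_g$. This proves the first statement.

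For the second, note that $o_2-g'=\max(-\beta,0)$. After its source is multiplied by $\chi^{o_2}$, the complex $T_{g'}$ has the form in Lemma~\ref{lem:restrict}, with $\eta=\beta$ and $\xi=1$. We may therefore restrict to $\Sigma^*\cap\{\beta=0\}$, which is the flow cone of $D'$, and then remove $\beta$ from the list. There $g'=i_1$. The lattice of $D'$ is $M^*/\Z\beta$, and $\beta\ne0$ by comparison of ranks. So $\chi^\beta-1$ is injective. Its cokernel, divided by $\chi^{i_1/2}$, is the complex defining $U(D')$, with exponents in the image of $\MM^*-\frac12i_1$.

We must check that this image is the coset of $D'$. A flow on $D'$ lifts to $D$ with $e_1=i_1$, and the lift has the same rotation number because the move is a regular homotopy. So the coset of $D'$ is the image of $\MM^*+\frac12i_1=\MM^*-\frac12i_1$.
\end{proof}

\begin{lemma}\label{lem:r2b}
Fix a sign vector $\epsilon$ for $\cH$, a term $\cO(\psi)$ of $Q$, an element $m\in\MM^*$, and a sign $\pm$. For $\theta\in\{g,g'\}$, put $\phi_\theta=m-\psi\pm\theta/2$. Then $\{z\in\Sigma^*_\epsilon:\phi_\theta(z)<0\}$ is connected or empty. It is empty for $\theta=g$ if and only if it is empty for $\theta=g'$.
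\end{lemma}

\begin{proof}
Smooth each of the other crossings. Add an edge from the right arc to the left arc where $\epsilon$ is $+$, and from left to right where it is $-$. Then $\Sigma^*_\epsilon$ is the cone of nonnegative flows on the resulting plane graph, so it is generated by the simple cycles $z_0$ of that graph.

Such a cycle visits $*$ at most once, and lifts to a curve in $D$. The lift uses $e_1$ exactly when $z_0$ passes from $i_1$ to $o_2$. In that case $g(z_0)=g'(z_0)=1$, and otherwise $g(z_0)=g'(z_0)=0$. By \eqref{eq:coset}, $m(z_0)+\frac12\theta(z_0)\in\frac12+\Z$. As $\psi(z_0)$ and $\theta(z_0)$ are integers,
\[\phi_g(z_0)=\phi_{g'}(z_0)\in\tfrac12+\Z.\]

Let $z\in\Sigma^*_\epsilon$ and $s\ge0$. The increment $\theta(z+sz_0)-\theta(z)$ lies in $[0,s]$, except when $\theta=g$ and $z_0$ passes from $i_2$ to $o_1$. In that case it lies in $[-s,0]$ and $\theta(z_0)=0$. So it always differs from $s\theta(z_0)$ by at most $s$. Since $m-\psi$ is linear on $\Sigma^*_\epsilon$, we obtain
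\[|\phi_\theta(z+sz_0)-\phi_\theta(z)-s\phi_\theta(z_0)|\le s/2.\]
If $\phi_\theta(z_0)\ge\frac12$ for every simple cycle, then adding cycles never decreases $\phi_\theta$, and the set is empty. Otherwise $\phi_\theta(z_0)\le-\frac12$ for some $z_0$. Adding multiples of $z_0$ never increases $\phi_\theta$, so the set is star-shaped about $z_0$. Which case occurs does not depend on $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:r2}]
By Lemmas~\ref{lem:r2b} and~\ref{lem:refine},
\[\Cech_{\cH,\alpha}(\Sigma^*;T_g\otimes Q)\simeq\Cech_\cH(\Sigma^*;T_g\otimes Q)=\Cech_\cH(\Sigma^*;T_{g'}\otimes Q)\simeq\Cech_{\cH,\beta}(\Sigma^*;T_{g'}\otimes Q).\]
Now apply Lemma~\ref{lem:r2a}. The exponent $m+\frac12e_1$ for $D$ corresponds to $m-\frac12i_1$ for $D'$. Its degree drops by one and $n$ drops by two, so the Alexander grading is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
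Vogel \cite{Vog} showed that every diagram can be made into a closed braid by isotopy on $S^2$ and the moves of Proposition~\ref{prop:r2}. By Markov's theorem \cite{Bir}, two closed braid diagrams of a knot are related by isotopy and the moves of Propositions~\ref{prop:r1} and~\ref{prop:braid}. With Lemma~\ref{lem:base}, this shows that $U(D)$ depends only on $K$, up to $\simeq$.

Let $\Lambda=\Z[t^{\pm1}][(1-t^j)^{-1}:j\ge1]$, and choose a nonresonant weighting over $\Lambda$. By Propositions~\ref{prop:regular}(1) and~\ref{prop:untwist}, $H(U(D))\otimes\Lambda$ is finitely generated over $\Lambda[u]$. Since $\Lambda$ is faithfully flat over $\Z$, the module $H(U(D))$ is finitely generated over $\Z[u]$. The ring $\Z[u]$ has finite global dimension, and its finitely generated graded projective modules are free. So $U(D)$ has a finite free model $U(K)$, unique up to homotopy equivalence. This proves (1).

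For (2), the same two propositions show that $C(D,\bt)$ and $U(K)\otimes k$ are bounded complexes of graded projective $k[u]$-modules, isomorphic in the derived category. They are therefore homotopy equivalent.
\end{proof}

\section{Roots of unity}\label{sec:roots}

In this section, strands are numbered outwards from the braid axis, words are read from bottom to top, and the outermost closure edge is marked.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency follows from Theorem~\ref{thm:main} and Observation~\ref{obs:gilmore}. Suppose that $1-t^\ell$ is not a unit. Homotopy equivalences survive base change, so we may assume that $k$ is a field in which $t^\ell=1$.

In the layered diagram of $\sigma_1\cdots\sigma_\ell$, the innermost crossing $v$ has a loop of weight $t^\ell=1$. So $\alpha_v=0$ and $\lambda_v=L_v=0$. Every edge map $\cA_I\to\cA_{I\cup v}$ is then the identity, and the complex is acyclic. For the closure of $\sigma_1^{-1}$, on the other hand, the differential raises polynomial degree, so $1\in\cA_\emptyset$ is nonzero in homology. Both diagrams represent the unknot.
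\end{proof}

The substitutions $t\mapsto t^i$ have no effect at $t=1$. So this example also shows that \cite[Theorem~1.1]{Gil} does not extend to stabilizations over $\Z[t^{\pm1}]$, even with twisting allowed.

We turn to $qAG$. Specialize the universal weighting to $\Z[q^{\pm1}]$ by $q_i=q$ for $i<N$, and let $\overline\cA_I=\cA_I/u\cA_I$. After rescaling variables and setting $q=\mathsf q^{-2}$, these are the reduced algebras of \cite{BPRW}. That paper defines $qAG$ by dividing each $\overline\cA_I$ by the kernel of its map to $\overline\cA_I\otimes\Z((\mathsf q))$. The weighting becomes nonresonant once all $1-q^j$ are inverted, and these elements are units in $\Z((\mathsf q))$. By Proposition~\ref{prop:regular}(1), the kernel is exactly the torsion submodule, and it dies when the $1-q^j$ are inverted. By Lemma~\ref{lem:F}, $qAG$ is thus obtained by applying to Rouquier's complex the additive functor
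\[G(B)=\big(F(B)\otimes_{k_N}\Z[q^{\pm1}]\big/(u)\big)\big/\text{torsion}.\]

\begin{proof}[Proof of Theorem~\ref{thm:qag}]
If $q$ is not a root of unity, then $qAG\otimes k=C(D,\bt)/(u)$ for a nonresonant weighting over $k$. So (1) follows from Theorem~\ref{thm:main}.

For (2), note that $G$ vanishes on disconnected resolutions. It also allows us to remove loops. Suppose a $4$-valent vertex $v$ has a loop $l$ of weight $h\ne1$, and other edges $e$ (incoming) and $e'$ (outgoing). Then $R_I$ is a polynomial ring in $x_l$ over the ring of the graph without $v$, and $x_e=ht_{e'}x_{e'}$. Hence $L_v=(h-1)(x_l-t_{e'}x_{e'})$. Modulo torsion, we may delete $v$ and $l$, and multiply the weight of the remaining edge by $h$. In particular, the closure of $\sigma_1$ has one-dimensional homology.

Now consider $\sigma_\ell^3\,\sigma_{\ell-1}\cdots\sigma_1\,\sigma_\ell^{-2}$, which is conjugate to $\sigma_\ell\cdots\sigma_1$. Write $B=B_\ell$, $\mu_+=y_\ell-x_\ell$ and $\mu_-=y_\ell-x_{\ell+1}$. The splitting $B\otimes_RB\cong B\oplus B$ and Gaussian elimination give the standard simplifications (compare \cite{Kho})
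\[\sigma_\ell^3\simeq\big[B\xrightarrow{\mu_-}B\xrightarrow{\mu_+}B\to R\big],\qquad
\sigma_\ell^{-2}\simeq\big[R\xrightarrow{\mu_-}B\xrightarrow{\mu_+}B\big].\]
Smoothing any of $\sigma_1,\dots,\sigma_{\ell-1}$ disconnects the diagram. When they are all singular, we remove them as loops of weights $q,q^2,\dots,q^{\ell-1}$. This leaves a two-strand graph whose inner strand has weight $q^{\ell-1}$ between the two blocks, and weight $q$ along the closure.

If both blocks contribute $R$, then $G$ is zero. If exactly one does, then $G=\Z[q^{\pm1}]$ and all variables vanish. Suppose both contribute $B$. Listing the inner strand first, the lower vertex has inputs $(y,0)$ and outputs $(q^{\ell-1}\varepsilon,y')$. The upper vertex has inputs $(\varepsilon,y')$ and outputs $(qy,0)$. The relations are
\[y=q^{\ell-1}\varepsilon+y',\qquad\varepsilon+y'=qy,\qquad\varepsilon y'=0.\]
Modulo torsion they give $y=-[\ell-1]\varepsilon$, $y'=-[\ell]\varepsilon$, and $G=\Z[q^{\pm1}][\varepsilon]/(\varepsilon^2)$. On this module,
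\[\mu_-=q^{\ell-1}\varepsilon,\quad\mu_+=[\ell]\varepsilon\quad\text{in the lower block},\qquad
\mu_-=\varepsilon,\quad\mu_+=-[\ell]\varepsilon\quad\text{in the upper block}.\]

Set $[\ell]=0$ and write $V=k[\varepsilon]/(\varepsilon^2)$. Up to homotopy and rescaling of basis vectors, $qAG\otimes k$ is the total complex of
\[\begin{array}{ccccccc}
V&\xrightarrow{\ \varepsilon\ }&V&\xrightarrow{\ 0\ }&V&\xrightarrow{1\mapsto1}&k\\
\uparrow{\scriptstyle0}&&\uparrow{\scriptstyle0}&&\uparrow{\scriptstyle0}&&\uparrow{\scriptstyle0}\\
V&\xrightarrow{\ \varepsilon\ }&V&\xrightarrow{\ 0\ }&V&\xrightarrow{1\mapsto1}&k\\
\uparrow{\scriptstyle\varepsilon}&&\uparrow{\scriptstyle\varepsilon}&&\uparrow{\scriptstyle\varepsilon}&&\uparrow\\
k&\xrightarrow{\ 0\ }&k&\xrightarrow{\ 0\ }&k&\longrightarrow&0.
\end{array}\]
This has dimension $17$. The image of the differential is spanned by the three elements $\varepsilon$ in the middle row, the second $\varepsilon$ in the top row, and the two copies of $k$ in the last column. It has dimension $6$, so the homology has dimension $17-2\cdot6=5$.
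\end{proof}

Part (2) includes the case $q=1$ in characteristic $\ell$. The invariance at $q=1$ in \cite[Proposition~A]{BPRW} is stated for an arbitrary field. Our example shows that the characteristic zero hypothesis of the earlier version \cite{BPRW1} is needed.

\section{Identification with knot Floer homology}\label{sec:hfk}

For a closed braid, the homology of the cube over $\Z_2((t))$ is $HFK^-(K;\Z_2)\otimes\Z_2((t))$ by \cite{OS} and \cite[Proposition~9.1]{Gil}. The homology of the reduced cube over $\Z((\mathsf q))$ is $\hfkhat(K;\Z)\otimes\Z((\mathsf q))$ by \cite[Section~1.1]{BPRW}. These isomorphisms are graded and are linear over the Laurent series rings. We use the conventions of those papers for knot Floer homology.

\begin{prop}
There are isomorphisms of graded groups
\[H(U(K)\otimes\Z_2)\cong HFK^-(K;\Z_2),\qquad H(U(K)/(u))\cong\hfkhat(K;\Z).\]
\end{prop}

\begin{proof}
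The weightings just mentioned are nonresonant. By Theorem~\ref{thm:main} and flatness, the two isomorphisms hold after tensoring with $\Z_2((t))$ and $\Z((\mathsf q))$ respectively. In each grading the groups are finitely generated. For the first isomorphism it is enough to compare dimensions. For the second, the $\Z((\mathsf q))$-module $H\otimes\Z((\mathsf q))$ determines $\dim p^jH/p^{j+1}H$ for all primes $p$ and all $j\ge0$. These numbers determine a finitely generated abelian group $H$.
\end{proof}

It follows that no completion is needed to compute knot Floer homology from the cube. For example, take any diagram of $K$, with weight $2$ on every unmarked edge. The homology of $C(D,\bt)/(u)$ over $\mathbb Q$ is then $\hfkhat(K;\mathbb Q)$.

\end{document}
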